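# A slow impurity polariton band that survives disorder in mixed polar crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slow polariton band induced by impurities inside the *restrahlen* of a polar crystal was predicted by replacing the impurities with a continuous medium. We keep them as discrete oscillators and treat their dipole interaction to all orders. If they occupy random sites or a cubic lattice, every frequency of the predicted band is degenerate with short-wave impurity modes. We prove that this degeneracy disappears when the same impurities are placed on the walls of a tiling of the crystal by boxes, which may be random and may contain vacancies. The short-wave spectrum then has a gap proportional to the concentration. In this gap the dielectric function is exactly real and positive. The polaritons have a group velocity proportional to the concentration, and they travel a number of wavelengths that diverges as the boxes become small compared with the penetration depth of light.

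## I. Introduction

Infrared spectra of mixed polar crystals $AB_{1-p}C_p$ have been studied for decades, and much attention has gone to the *restrahlen* region between the TO and LO frequencies [1]. An impurity that resonates in this region binds a local polariton, whose field extends over the penetration depth of light, $l_0$ [2]. In one dimension such states merge into a propagating band [3]. Deych, Yamilov, and Lisyansky [4] carried this picture over to three dimensions. They argued that impurities with a mean spacing $l\ll l_0$ act as a continuous medium. They obtained a transparent band with width and group velocity proportional to $p$, with about $l_0^{-3}$ states per unit volume, and with negligible scattering.

The condition $l\ll l_0$ does not control this approximation. The near field of a neighbor is of order $l^{-3}$ whatever $l_0$ is, and it shifts an impurity level by as much as the whole bandwidth. Simulations of random resonant dipoles in vacuum indeed show a broadening proportional to the density [5]. Perfect arrays are lossless [6], but they owe this to momentum conservation, which disorder removes.

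What is needed is a frequency at which $\epsilon$ has the sign opposite to that of the host and no short-wave modes exist. The rigorous results known to us for disconnected inclusions in the absence of resonant modes concern extreme contrasts, where $\epsilon$ keeps the sign of the host [7]. The closest precedents for what follows are connected wire networks [8] and the gapped spectrum of Ising dipoles on the pyrochlore lattice [9]. We know of no such result for disordered arrangements of isotropic point impurities.

In this paper we construct such arrangements and derive the impurity band for them without smoothing or perturbation theory in the disorder. Section II describes the model, and Section III shows why uniform doping fails. The spectral gap, which is our main result, is proved in Section IV. Section V deals with the dielectric function and the dispersion law, and Section VI with the density of states and scattering.

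## II. Model

As in Ref. [4], the host has no spatial dispersion. Its dielectric function $\epsilon_h$ is negative, and $\kappa=1/l_0=(\omega/c)|\epsilon_h|^{1/2}$. The impurities are identical lossless point oscillators with polarizability $f/(\omega_1^2-\omega^2)$ and number density $n$. In an external field $E_i$ their dipole moments obey

$$\sum_{j\ne i}T_\kappa(r_i-r_j)\,m_j-z\,m_i=\epsilon_hE_i,\qquad z=\frac{\epsilon_h(\omega^2-\omega_1^2)}{f}.\tag{1}$$

The retarded interaction $T_\kappa$ has the Fourier transform

$$K_\kappa(Q)=4\pi\,\frac{\kappa^2+QQ^{\mathsf T}}{\kappa^2+Q^2},\tag{2}$$

and its static limit is $T(r)=(1-3\hat r\hat r^{\mathsf T})/r^3$. The impurity band is narrow, so $\epsilon_h$ and $\kappa$ are held constant across it.

We use Onsager's device [10]. Let $\rho\ge0$ be a radial function of unit integral supported in a ball of radius $M$. Put $Bm=\sum_i\rho(r-r_i)m_i$, and let $\Gamma=\hat Q\hat Q^{\mathsf T}$ be the projector on gradient fields. By the mean value theorem, balls that do not overlap interact exactly as points. Hence

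$$T=A+4\pi B^*\Gamma B,\tag{3}$$

where $A_{ij}=0$ for $|r_i-r_j|\ge2M$. This is an identity, not a coarse graining.

The operator $T$ acts on square-summable $m$. For a stationary ergodic ensemble we also let it act on stationary $m$, with scalar products averaged per unit volume. We must then specify $\Gamma$ at $Q=0$. The choice $\Gamma(0)=0$ defines $T_t$, and $\Gamma(0)=1$ defines $T_l$. Their difference is $4\pi$ times the mean polarization.

Let $e$ be the same unit vector on every impurity, so that $\|e\|^2=n$. For an ensemble with cubic symmetry, Eq. (1) gives the usual spectral representation [11] of the dielectric function:

$$\frac{\epsilon}{\epsilon_h}=1+4\pi\langle e,(T_t-z)^{-1}e\rangle,\qquad \frac{\epsilon_h}{\epsilon}=1-4\pi\langle e,(T_l-z)^{-1}e\rangle .\tag{4}$$

The continuous medium approximation treats $e$ as an eigenvector of $T_t$. With the Lorentz local field it yields

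$$\frac{\epsilon}{\epsilon_h}=\frac{z-2\Delta/3}{z+\Delta/3},\qquad\Delta=4\pi n .\tag{5}$$

This is the form found in Ref. [4] at small $p$. The band $\epsilon>0$ has width $\Delta$ in $z$, or $\delta=f\Delta/(2\omega|\epsilon_h|)$ in frequency.

No arrangement gives a larger total width. Indeed, $\epsilon/\epsilon_h=\exp\int\zeta(t)\,dt/(t-z)$, where $0\le\zeta\le1$ and $\zeta=1$ wherever $\epsilon/\epsilon_h$ is negative [12]. Comparison at large $z$ gives $\int\zeta\,dt=\Delta$.

We call a frequency *protected* if $\epsilon>0$ and $z$ lies outside the spectrum of $T$. A polariton of that frequency has no electrostatic mode to scatter into.

## III. Short-wave modes in uniformly doped crystals

No frequency of the band (5) is protected if the impurities form a simple, face-centered, or body-centered cubic lattice. The obstruction is topological and resembles the one known for acoustic phonons [13].

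The Bloch matrix $\hat T(k)$ is real, symmetric, and continuous for $k\ne0$. It approaches $\Delta(\hat k\hat k^{\mathsf T}-1/3)$ as $k\to0$. Suppose that some $z\in(-\Delta/3,2\Delta/3)$ is outside the spectrum. Then exactly one eigenvalue exceeds $z$ at every $k\neq0$. Its eigenvectors form a real line bundle $\mathcal L$ on the punctured Brillouin torus, and this bundle extends across the puncture.

The inclusion $\mathcal L\subset\mathbb R^3$ is a nonvanishing section of $\mathcal L\oplus\mathcal L\oplus\mathcal L$. Near $k=0$ it is the field $\hat k$, of index one. The top Stiefel–Whitney class $w_1(\mathcal L)^3$ is therefore nonzero. This is impossible, because every class in $H^1(\mathbb T^3;\mathbb Z_2)$ has zero square.

The same conclusion holds when the sites of such a lattice are occupied independently. Almost every configuration contains arbitrarily large fully occupied regions. Any finitely supported approximate eigenvector of the full lattice fits into one of them and remains an approximate eigenvector. The spectrum thus contains the band of the full lattice, which contains the band (5).

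## IV. Spectral gap in a crystal with cellular doping

We take the host lattice to be cubic and use a multiple $d$ of its period as the unit of length. Divide space into cubes of integer side $N$. Group these cubes in any way into rectangular boxes with sides at most $KN$. A face of a cube that separates two different boxes will be called a *panel*.

On each panel, put impurities at the integer points whose distance from its rim is at least $3M$, where $M=\sqrt N$. Up to $N/\ln N$ of these sites on each panel may be left vacant, in any pattern.

Constants denoted by $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $K$ unless stated otherwise. The density satisfies $n\asymp1/N$ and $n\le3/N$.

Let $\sigma>0$ be the largest number such that

$$\sigma\int_{\partial D}|\psi-\bar\psi|^2\le\int_D|\nabla\psi|^2\tag{6}$$

for every box shape $D$ in use, scaled by $1/N$. Here $\bar\psi$ is the mean over $\partial D$. Thus $\sigma$ is the smallest of the first nonzero Steklov eigenvalues of these shapes. For the unit cube, $\sigma=b\tanh(b/2)=\sqrt2\,b\cot(b/\sqrt2)\approx1.06$, with $b\approx1.60$ [14].

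Finally, put

$$\lambda=\sum_{r\in\mathbb Z^2\setminus0}|r|^{-3}\approx9.03,\qquad W=\lambda-T,\qquad\xi=\lambda-z .$$

The variable $\xi$ increases with frequency.

**Main result.** *For $N\ge N_0(K)$, every tiling, and every allowed pattern of vacancies, $W$ has no spectrum in the interval*

$$\xi_-=\frac{C}{N\ln N}<\xi<\frac{2\pi\sigma}{N}\Bigl(1-\frac{C}{\ln^2N}\Bigr)=\xi_+ .\tag{7}$$

*For a stationary ergodic ensemble with cubic symmetry the same holds for $W_t=\lambda-T_t$ and $W_l=\lambda-T_l$, and $\epsilon$ is real, analytic, and positive throughout this interval.*

Since $\Delta\le12\pi/N$, the protected width is at least $[\sigma/6-o(1)]\Delta$. It is within a constant factor of the largest width that any arrangement can have.

The mechanism is that a sheet of normal dipoles is a double layer. A closed uniform double layer produces no field on either side, whatever its shape. Each box therefore carries one mode with $\xi\approx0$, and this level is insensitive to the disorder. Every other mode produces a field inside the boxes, whose energy is bounded below by Eq. (6). We prove the gap in this section and the statement about $\epsilon$ in Section V.

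### A. Modes of a single sheet

On the infinite square lattice, normal and in-plane polarizations decouple. For the normal one,

$$w(q)=\lambda-\hat T_{33}(q)=\sum_{r\ne0}\frac{1-\cos q\cdot r}{|r|^3}=2\pi|q|+O(q^2).\tag{8}$$

The expansion is the standard consequence of Ewald summation (see, e.g., Ref. [15]). Clearly $w(q)>0$ for all $q\ne0$ in the Brillouin zone.

The in-plane modes lie well below $\lambda$. To see this, apply Eq. (3) with uniform balls of radius $1/2$:

$$\langle m,Tm\rangle=16\|m\|^2-4\pi\min_\psi\|Bm-\nabla\psi\|^2 .$$

The minimum can only decrease if $\psi$ may jump across the walls of the unit columns centered on the sites. By square symmetry, each column then contributes a fixed multiple of $|m_i|^2$. Reflecting the minimizer of one column in its walls gives the exact minimizer for the pattern $m_{(j,j')}=(-1)^je_1$. This pattern therefore has the largest in-plane eigenvalue, namely

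$$2\sum_{j\ge1}j^{-3}+2\sum_{j\ge1}(-1)^{j+1}s_j,\qquad s_j=\sum_{j'\in\mathbb Z}\frac{2j^2-j'^2}{(j^2+j'^2)^{5/2}} .$$

Poisson summation gives $s_j=2/j^2+4\sum_{\nu\ge1}(2\pi\nu)^2K_0''(2\pi\nu j)$, with $K_0$ the Macdonald function. Hence $s_j$ is positive and decreasing, and the alternating sum is at most $s_1\le2+2^{-3/2}$. It follows that

$$\hat T_\parallel(q)<7.2<\lambda-1 .\tag{9}$$

### B. Separation of the panels

From now on $\rho(r)=M^{-3}\rho_1(r/M)$, with $\rho_1$ fixed and smooth. With $\Gamma'=1-\Gamma$, Eq. (3) becomes

$$W=Y+4\pi B^*\Gamma'B,\tag{10}$$

where $Y$ has range $2M$. Different panels are more than $2M$ apart, so $Y$ does not couple them. On each panel it is the restriction of the corresponding convolution operator of the infinite sheet.

We compute the symbol of this operator by Poisson summation. The nonzero reciprocal lattice vectors contribute less than any power of $1/M$, and in particular less than $N^{-2}$. The zero vector contributes $O(1/M)$ to the in-plane part of $4\pi B^*\Gamma'B$. To the normal part it contributes $2\pi|q|\,h(M|q|)$, where

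$$h(t)=\frac1\pi\int\frac{\bigl|\hat\rho_1\bigl(t\sqrt{1+\tau^2}\bigr)\bigr|^2}{1+\tau^2}\,d\tau .\tag{11}$$

The mixed components vanish by reflection symmetry.

Since $1-|\hat\rho_1(Q)|^2\asymp\min(1,Q^2)$, we have $1-h(t)\asymp\min(1,t)$. Also, $h$ decays rapidly at infinity. Put $g(q)=|q|\min(1,M|q|)$. Below a small fixed value of $|q|$, the term $2\pi|q|(1-h)\asymp g$ dominates the $O(q^2)$ remainder in Eq. (8). Above that value, $w\asymp1$ and $h$ is small. Thus, for large $N$,

$$\hat Y_\parallel\ge1,\qquad C^{-1}g-N^{-2}\le\hat Y_{33}\le Cg+N^{-2}.\tag{12}$$

Define the energy $\mathcal E(m)=\langle m,Wm\rangle+N^{-2}\|m\|^2$. Let $m_F$ be the normal component of $m$ on panel $F$, extended by zero, and let $m_\parallel$ collect all the tangential components. Then

$$\mathcal E(m)\ge4\pi\|\Gamma'Bm\|^2+C^{-1}\Bigl(\|m_\parallel\|^2+\sum_F\int g\,|\hat m_F|^2\,d^2q\Bigr).\tag{13}$$

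In particular, $\mathcal E$ is a nonnegative quadratic form.

### C. Modes above the gap

Assign a number $\varphi_D$ to each box $D$. On a panel $F$ with unit normal $\nu_F$ pointing from $D'$ into $D$, put $v=v_F\nu_F$ with $v_F=\varphi_D-\varphi_{D'}$. We define $v$ on vacant sites as well. Let $V$ be the closed space of all such fields of finite norm. We show that

$$\operatorname{dist}(m,V)^2\le\frac{N}{2\pi\sigma}\bigl[1+O(N^{-1/4})\bigr]\,\mathcal E(m).\tag{14}$$

Write $Bm=\nabla\psi+b$ with $b=\Gamma'Bm$. Let $D^M$ be the box $D$ with a layer of thickness $M$ removed from each wall. In $D^M$ we have $Bm=0$, so that $\nabla\psi=-b$. Choose $\varphi_D$ to be the mean of $\psi$ over $\partial D^M$. This box is an affine image of $D$ with distortion $1+O(M/N)$, so Eq. (6) gives

$$\sum_D\int_{\partial D^M}|\psi-\varphi_D|^2\le\frac N\sigma\bigl[1+O(M/N)\bigr]\|b\|^2 .$$

Take a point $y$ of $F$ at distance more than $M$ from its rim. Integrate $\nu_F\cdot Bm$ along the normal through $y$, from $-M$ to $M$, and call the result $G_F(y)$. Only the dipoles of $F$ contribute. On the other hand, $G_F$ equals the difference of the values of $\psi$ on the two adjacent surfaces $\partial D^M$, plus the integral of $\nu_F\cdot b$. Different panels use disjoint parts of these surfaces. Therefore

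$$\Bigl(\sum_F\int|G_F-v_F|^2dy\Bigr)^{1/2}\le\Bigl[\Bigl(\frac{2N}{\sigma}\Bigr)^{1/2}+O(M^{1/2})\Bigr]\|b\| .$$

Now average $G_F$ over the unit square around each site. The averages $\bar G_F$ obey the same bound, with the integral replaced by a sum. They are the convolution of $m_F$ with a symmetric probability distribution of width $M$. Its Fourier transform $\chi$ satisfies

$$|1-\chi(q)|^2\lesssim\min(1,M^4q^4)\le Mg(q).$$

By Eq. (13),

$$\sum_F\|m_F-\bar G_F\|^2+\|m_\parallel\|^2\lesssim M\mathcal E(m),\qquad 4\pi\|b\|^2\le\mathcal E(m).$$

The triangle inequality now gives Eq. (14).

### D. Modes below the gap

The boxes are not closed, because strips along the rims of the panels are empty. The leakage through these strips turns out to be logarithmically small.

Let $s$ be the distance to the nearest edge of the grid of cubes. Put $\Theta=0$ for $s\le3M$ and $\Theta=1$ for $s\ge N/4$, and let $\Theta$ be linear in $\ln s$ in between. Then $|\nabla\Theta|\lesssim1/M$. For each cube and each panel,

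$$\begin{gathered}\int_{\rm cube}|\nabla\Theta|^2\lesssim\frac N{\ln N},\qquad\int_{\rm cube}(1-\Theta)^2\lesssim\frac{N^3}{\ln^2N},\\ \sum_{\rm panel}|\nabla\Theta|^2\lesssim\frac N{M\ln^2N},\qquad\sum_{\rm panel}(1-\Theta)^2\lesssim\frac{N^2}{\ln^2N}.\end{gathered}\tag{15}$$

For $v\in V$, let $Jv$ equal $\Theta v$ on occupied sites and zero on vacant ones. We show that

$$\|v-Jv\|\lesssim\frac{\|v\|}{\ln N},\qquad\mathcal E(Jv)\lesssim\frac{\|v\|^2}{N\ln N}.\tag{16}$$

Since $\|v\|^2\asymp N^2\sum_F|v_F|^2$, the first bound follows from Eq. (15) and the limit on the number of vacancies. For the second we must bound the energy by $C(N/\ln N)\sum_F|v_F|^2$. The operator $W$ is bounded uniformly in $N$, so the vacancies cost no more than this amount. It remains to treat $\Theta v$.

By Eqs. (12) and (15) and the inequality $g\le Mq^2$, the term $Y$ contributes at most $C(N/\ln^2N)\sum_F|v_F|^2$.

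For the second term of Eq. (10), let $\varphi$ be the step function equal to $\varphi_D$ in $D$. Let $\tilde\varphi$ be the trilinear interpolation of its values at the centers of the cubes. In each cube, $|\varphi-\tilde\varphi|+N|\nabla\tilde\varphi|$ is bounded by a constant times the largest $|v_F|$ on the neighboring panels. The potential $\psi=\Theta\varphi+(1-\Theta)\tilde\varphi$ has the gradient

$$\nabla\psi=\sum_F\Theta\,v_F\nu_F\,\delta_F+R,\qquad R=(\varphi-\tilde\varphi)\nabla\Theta+(1-\Theta)\nabla\tilde\varphi,$$

where $\delta_F$ is the surface measure on $F$. By Eq. (15), $\|R\|^2\lesssim(N/\ln N)\sum_F|v_F|^2$.

Convolve this identity with $\rho$. The first term on the right becomes $B\Theta v$, up to the error of a Riemann sum. That error is $O(M^{-2}|v_F|)$ in a volume $O(N^2M)$, so its squared norm is $O(N^{1/2})\sum_F|v_F|^2$. Since $\Gamma'$ annihilates gradients,

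$$\|\Gamma'B\Theta v\|^2\lesssim\frac N{\ln N}\sum_F|v_F|^2 .$$

This proves Eq. (16).

We can now obtain the gap. On the closed space $JV$, Eq. (16) gives $\langle m,Wm\rangle\le\xi_-\|m\|^2$. If $m$ is orthogonal to $JV$, then for every $v\in V$

$$|\langle m,v\rangle|=|\langle m,v-Jv\rangle|\lesssim\frac{\|m\|\,\|v\|}{\ln N}.$$

Hence $\operatorname{dist}(m,V)^2\ge(1-C/\ln^2N)\|m\|^2$, and Eq. (14) gives $\langle m,Wm\rangle\ge\xi_+\|m\|^2$.

Split an arbitrary $m$ as $m_-+m_+$, with $m_-\in JV$ and $m_+\perp JV$. As in the $T$-coercivity method [16], we reverse the sign of one part. The cross terms cancel, and

$$\operatorname{Re}\langle m_+-m_-,(W-\xi)m\rangle\ge\min(\xi-\xi_-,\xi_+-\xi)\,\|m\|^2 .$$

The self-adjoint operator $W-\xi$ therefore has a bounded inverse, which proves Eq. (7).

Apart from the fact that $\Gamma$ projects on gradients, every estimate above is local. The argument therefore applies to stationary fields, with sums replaced by averages. For $W_l$, the space $V$ consists of all stationary fields of the stated form. For $W_t$, we keep only those for which $\varphi$ has zero mean gradient. Both constructions respect this restriction, because in each of them $\psi-\varphi$ is stationary.

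## V. Impurity-induced polariton band

### A. Sign of the dielectric function

Consider a stationary ergodic ensemble with cubic symmetry. One example is obtained by taking cubes of side $2N$, dividing each into eight independently with probability $1/2$, and shifting the whole pattern at random.

In the gap, both expressions in Eq. (4) are real and analytic, and their product is one. Neither can vanish, so it suffices to find the sign at one point.

Let $P$ be the spectral projector of $W_l$ below the gap. Choose $\varphi_D=e\cdot r_D$, where $r_D$ is the center of the box. Then $|v_F|\lesssim N$ and $\|v\|^2\lesssim N$. The mean gradient of $\varphi$ is $e$, which implies $\langle v,e\rangle=1+o(1)$. By Eq. (16),

$$\langle Jv,e\rangle=1+o(1),\qquad\|(1-P)Jv\|^2\le\frac{\mathcal E(Jv)}{\xi_+}\lesssim\frac N{\ln N}.$$

Since $\|e\|^2\asymp1/N$, we get $\langle Jv,Pe\rangle=1+o(1)$, and hence $\|Pe\|^2\gtrsim1/N$. The second formula in Eq. (4) gives

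$$\frac{\epsilon_h}{\epsilon}=1+4\pi\langle e,(W_l-\xi)^{-1}e\rangle\le1-\frac{4\pi\|Pe\|^2}{\xi+N^{-2}}+\frac{4\pi n}{\xi_+-\xi}.\tag{17}$$

The right side is negative at $\xi=a/N$ if $a$ is a sufficiently small constant, and this point lies in the gap for large $N$. Thus $\epsilon>0$ in the entire gap, which completes the proof of the main result.

### B. Dispersion law and group velocity

From here on, $N\xi$ lies in a fixed closed subinterval of $(0,2\pi\sigma)$, on which the constants may also depend. Put $u=(W_l-\xi)^{-1}e$. The gap gives $\|u\|^2\lesssim N$, and the bound on $\|Pe\|$ gives $\|u\|^2\gtrsim N$. Therefore

$$\frac{d}{d\xi}\frac{\epsilon_h}{\epsilon}=4\pi\|u\|^2\asymp\frac1\Delta .$$

Both expressions in Eq. (4) are bounded here, so $|\epsilon/\epsilon_h|\asymp1$. The dispersion law $k^2l_0^2=-\epsilon/\epsilon_h$, which we derive from the retarded equations in Section VI, then yields

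$$v_g\asymp l_0\,\delta .\tag{18}$$

If the pattern is fixed and the spacing $d$ is varied, both $T$ and $n$ scale as $d^{-3}$. The protected width and the group velocity are then proportional to the concentration.

The dielectric function can be found explicitly when the walls are entire planes. Their spacings may be random, and vacancies are still allowed. In this case

$$\frac{\epsilon_h}{\epsilon}=1-\frac{\Delta}{3\xi}+O\bigl((\ln N)^{-1/2}\bigr).\tag{19}$$

To prove this, direct $e$ along an axis. Let $v$ equal $e$ on the panels normal to $e$, and zero on the others. This field belongs to $V$, with $\varphi_D$ counting the planes, and $e-v$ is tangential.

We have $\mathcal E(u)=\langle u,e\rangle+(\xi+N^{-2})\|u\|^2\lesssim1$. Equation (13) then gives $\|u_\parallel\|\lesssim1$. Together with Eq. (16), this shows that

$$\langle e,u\rangle=\langle Jv,u\rangle+O(1/\ln N).$$

The Cauchy–Schwarz inequality for $\mathcal E$ gives $|\langle Jv,W_lu\rangle|\lesssim N^{-1}(\ln N)^{-1/2}$. Finally,

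$$\langle Jv,W_lu\rangle-\xi\langle Jv,u\rangle=\langle Jv,e\rangle=\frac n3\bigl[1+O(1/\ln N)\bigr].$$

Solving for $\langle Jv,u\rangle$ gives Eq. (19).

As $N\to\infty$, the dispersion law becomes

$$\xi=\frac\Delta3\,\frac{k^2l_0^2}{1+k^2l_0^2}.\tag{20}$$

This is the law of Ref. [4] with one third of the width, since only the normal polarization resonates. For identical cubic boxes, at least a fraction $\sigma/2\approx0.53$ of this band is protected in the limit.

## VI. Density of states and scattering in the band

We now restore retardation. The number $N$ is fixed and $\kappa\to0$, which at fixed $N$ is the condition $l\ll l_0$. Constants may now depend on $N$.

The mean value theorem for $\nabla^2-\kappa^2$ shows that disjoint balls still interact as points, up to a common factor $1+O(\kappa^2)$. For overlapping balls, retardation changes the matrix elements by $O(\kappa^2)$. In operator norm, therefore,

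$$T_\kappa=A+B^*K_\kappa B+O(\kappa^2)=T+U+O(\kappa^2),\qquad U=4\pi B^*\Gamma'\frac{\kappa^2}{\kappa^2-\nabla^2}B .\tag{21}$$

Let $I$ be a closed interval inside the gap, at a distance $\eta$ from its ends. Let $m$ belong to the spectral subspace of $\lambda-T_\kappa$ for $I$. Comparing $\lambda-T_\kappa$ with $W$ at the midpoint of $I$ gives $\|Um\|\ge[\eta-O(\kappa^2)]\|m\|$.

Let $P_\Lambda$ project on wave numbers $|Q|\le\Lambda\kappa$. The remaining wave numbers contribute at most $4\pi\|B\|^2\Lambda^{-2}$ to the norm of $U$. For a sufficiently large constant $\Lambda$ we thus have

$$\|P_\Lambda Bm\|\gtrsim\|m\| .$$

Every mode in $I$ carries a fixed share of long-wave polarization. The number of such modes per unit volume is therefore at most a constant times the trace of $B^*P_\Lambda B$ per unit volume:

$$\mathcal N(I)\lesssim l_0^{-3}.\tag{22}$$

This is the order found in Ref. [4], although the impurities have $3n\gg l_0^{-3}$ degrees of freedom per unit volume.

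To estimate the lifetime, put $u_t=(T_t-z)^{-1}e$, with $z$ in the gap. Consider the wave $m_i=u_{t,i}\,e^{ik\cdot r_i}$, with $k\perp e$ and $|k|\asymp\kappa$. The phase factor commutes with the finite-range operators $A$ and $B$ up to $O(\kappa)$, and it shifts the argument of $K_\kappa$ by $k$.

The mean of $Bu_t$ is $\langle e,u_t\rangle e$, on which $K_\kappa(k)$ acts as $4\pi/(1+k^2l_0^2)$. On the fluctuating part we use

$$|K_\kappa(Q+k)-4\pi\Gamma(Q)|\lesssim\min(1,\kappa/|Q|).$$

Let $\mu$ be the power spectrum of that part. Equation (21) then gives

$$e^{-ik\cdot r}(T_\kappa-z)m=\Bigl[1+\frac{4\pi\langle e,u_t\rangle}{1+k^2l_0^2}\Bigr]e+O(\beta),\qquad\beta^2=\kappa^2+\int\min\Bigl(1,\frac{\kappa^2}{Q^2}\Bigr)d\mu(Q).\tag{23}$$

By Eq. (4), the bracket vanishes precisely when $k^2l_0^2=-\epsilon/\epsilon_h$, that is, when $k=\omega\sqrt\epsilon/c$. A real $k$ exists because $\epsilon>0$.

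The measure $\mu$ is finite because $z$ lies in the gap. It has no atom at $Q=0$ by ergodicity. Hence $\beta\to0$ as $\kappa\to0$, by dominated convergence.

The amplitudes evolve with the self-adjoint frequency operator $\omega_1+fT_\kappa/(2\omega_1\epsilon_h)$. By Duhamel's formula, the wave $m$ deviates from a monochromatic oscillation by a relative mean-square amplitude of at most $C\beta\,\delta\,t/\Delta$ after a time $t$. Its lifetime $\tau$ is thus at least of order $\Delta/(\beta\delta)$. With Eq. (18), the scattering length $l_s=v_g\tau$ satisfies

$$\frac{l_s}{l_0}\gtrsim\frac\Delta\beta\longrightarrow\infty\qquad\text{as }\ l/l_0\to0 .\tag{24}$$

## VII. Discussion

We have shown that discrete, disordered impurities can support a slow polariton band inside the *restrahlen*. The scaling of its width, group velocity, and number of states, and the smallness of its scattering, were obtained in Ref. [4] within an approximation that omits the near-field modes. For cellular doping they follow from the microscopic equations (1), to all orders in the disorder. The protected width has the largest order allowed by the sum rule of Section II.

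The gap also makes the band stable. Random shifts of the impurity levels that are smaller than the distance to the gap edges cannot close it. An intrinsic damping $\gamma\ll\delta$ gives $\operatorname{Im}\epsilon/|\epsilon|=O(\gamma/\delta)$ by analyticity. The proof of the main result uses $\epsilon_h$ only through $z$. In a transparent host the same arrangement therefore gives a disordered medium with a real negative dielectric function.

The results have three limitations. First, they require the impurities to lie on walls, and Section III shows that no such gap exists under uniform random doping. Second, we have not evaluated $N_0$, and the gap opens only logarithmically, so the boxes may have to be large. Third, Eq. (24) does not fix the exponent of the scattering length. The golden rule combined with Eq. (22) suggests $l_s\sim l_0^4/l^3$ at fixed $N$ for short-range disorder, as in Ref. [4], but we have not proved this.
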